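# A short proof of the structure theorem for existentially closed W\*-probability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Goldbring and Houdayer on the structure of existentially closed W\*-probability spaces. It avoids the structure theory of type III₀ factors, the type classification of free products, the classification of amenable factors, weakly inner automorphisms and intertwining theory. It also shows that every full tensor factor of an existentially closed space is of type I. Finally, we show that the absorption statement needs a separability hypothesis that the original omits.

## 1. The theorem, earlier work, and what is new

A *W\*-probability space* $(M,\varphi)$ is a von Neumann algebra with a faithful normal state. An *extension* of it is a von Neumann algebra $N\supset M$ with a faithful normal conditional expectation $E:N\to M$ and the state $\varphi\circ E$.

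Following [GH], $M$ is *existentially closed (e.c.) in* $N$ if there is a chain of extensions
$$(M,\varphi)\subset(N,\varphi\circ E)\subset(M^{\mathcal U},\varphi^{\mathcal U})$$
whose composite is the diagonal inclusion into an Ocneanu ultrapower. The index set of $\mathcal U$ is arbitrary. The space is *e.c.* if it is e.c. in every extension.

A subalgebra $B\subset M$ with expectation has *w-spectral gap* if $B'\cap M^{\mathcal U}=(B'\cap M)^{\mathcal U}$ for all $\mathcal U$. We write $\otimes$ for the von Neumann tensor product and $R_\infty$ for the Araki–Woods factor.

**Theorem.** *Let $(M,\varphi)$ be existentially closed.*

1. *$M$ is a factor of type $\mathrm{III}_1$.*
2. *If $M_*$ is separable, then $M\cong M\otimes R_\infty$.*
3. *If $M\cong Q\otimes P$, where $Q$ is a full factor and $P$ is arbitrary, then $Q$ is of type I.*
4. *Every automorphism of $M$ is approximately inner, for the topology of pointwise norm convergence on $M_*$.*
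5. *If $B\subset M$ is a von Neumann subalgebra with expectation and w-spectral gap, then $(B'\cap M)'\cap M=B$.*

This is [GH, Theorem 3.9], with three differences.

- In [GH], item (3) is proved only for $P=R_\infty$.
- In [GH], item (5) is stated for subfactors.
- In [GH], item (2) is printed without separability. In that generality it is false, as Proposition 4 shows. Its local form, Lemma 2, holds for every e.c. space.

**Earlier work.** The tracial predecessors are in [GHS] for (1) and (2), [AGK] for (3), [FGHS] for (4), and [Go] for (5). Chifan, Drimbe and Ioana [CDI] proved the tracial version of (3), with general $P$, for a particular uncountable family of e.c. II₁ factors. The only proof of the full non-tracial theorem that I know is the original one. The later papers [HM] and [AG] quote their results on existential closedness from [GH].

**What is new.** The table compares the ingredients of the two proofs.

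| Item | Proof in [GH] | Proof here |
|---|---|---|
| (1) | Ueda's type theorem for free products; the $T$-invariant; discrete decompositions of III₀ factors and their ultrapowers; Suzuki's results on intermediate algebras | One inequality, tested on a $2\times2$ matrix unit |
| (2) | A quoted absorption criterion | The same matrix units, with the classical splitting argument written out |
| (3) | Spectral gap; completely positive approximation; the Connes–Haagerup classification | Spectral gap; a weakly null sequence of unitaries in a centralizer |
| (4) | Item (2); weakly inner automorphisms; Marrakchi's theorem on them | One identity in the standard form |
| (5) | An amalgamated free product; intertwining theory; Ueda's relative commutant theorem | One word of length four in an amalgamated free product |

The extensions we use are those of [GH] and its predecessors, or smaller ones. Other borrowed ideas are credited where they occur.

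## 2. Tools

**Standard forms** (see [Ta]). The standard form $L^2(M)$ is an $M$-bimodule. Each $\rho\in M_*^+$ is implemented by a unique vector $\xi_\rho$ in the positive cone. If $\rho$ is faithful, then $\Delta_\rho^{1/2}$ is the closure of $x\xi_\rho\mapsto\xi_\rho x$. For an extension $E:N\to M$, we identify $L^2(M)$ with an $M$-subbimodule of $L^2(N)$ by $\xi_\rho=\xi_{\rho\circ E}$.

Connes' invariant is $S(M)=\bigcap_\rho\operatorname{Sp}\Delta_\rho$, where $\rho$ runs over the faithful normal states. A $\sigma$-finite factor is of type III₁ if $S(M)=[0,\infty)$. A type III factor is of type III₀ if $S(M)\subset\{0,1\}$.

**Ultrapowers.** Let $\mathcal I$ be the algebra of bounded families $(x_i)$ in $M$ that tend to $0$ $*$-strongly along $\mathcal U$. Then $M^{\mathcal U}$ consists of the bounded families that multiply $\mathcal I$ into itself on both sides, modulo $\mathcal I$. Any bounded family in the centralizer of a faithful normal state is such a multiplier.

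A unitary $u\in M^{\mathcal U}$ is represented by unitaries $u_i\in M$: write $u=\exp(\sqrt{-1}\,h)$ and lift $h$ to a self-adjoint family $(h_i)$. If $u$ commutes with a unital matrix algebra $A\subset M$, we can take $u_i\in A'\cap M$. To do so, choose $h$ commuting with $A$, and average the $h_i$ under conjugation by a finite group of unitaries spanning $A$.

The standard form $L^2(M^{\mathcal U})$ embeds isometrically in the Hilbert space ultrapower of $L^2(M)$ by
$$x\,\xi_{\varphi^{\mathcal U}}\,y\longmapsto(x_i\xi_\varphi y_i)_{\mathcal U}.$$
See [AH, Section 3], or [Ma, §1.6] for general index sets. If $M$ is e.c. in $N$, then $L^2(M)\subset L^2(N)\subset L^2(M^{\mathcal U})$, and $L^2(M)$ is sent to the constant families. Hence, for $x=(x_i)^{\mathcal U}\in N$ and $\xi,\eta\in L^2(M)$,
$$\|x\xi-\eta x\|_{L^2(N)}=\lim_{i\to\mathcal U}\|x_i\xi-\eta x_i\|_{L^2(M)}.\tag{T}$$

**Two facts used only in item (3).** Neither concerns existential closedness, and (G) is also used in the original proof.

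- **(G)** [HMV, Theorem 4.4] If $Q$ is a $\sigma$-finite full factor and $P$ is $\sigma$-finite, then $Q'\cap(Q\otimes P)^{\mathcal U}=P^{\mathcal U}$.
- **(D)** [HU, Lemma 2.1], based on [HS, Theorem 11.1]. Every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer.

**Two extensions.** The *flip extension* of $M=M\otimes1$ is $(M\otimes M)\rtimes\mathbb Z/2$, where the group exchanges the tensor factors. Its expectation is the canonical one onto $M\otimes M$, followed by $\mathrm{id}\otimes\varphi$. It contains a self-adjoint unitary $u$ with $u(x\otimes1)u=1\otimes x$.

For $\lambda>0$, put
$$p_1=\frac{\lambda}{1+\lambda},\qquad p_2=\frac1{1+\lambda},\qquad d=\operatorname{diag}(p_1,p_2),\qquad\tau_\lambda=\operatorname{Tr}(d\,\cdot).$$
The *matrix extension* is $M\otimes\mathbb M_2$, with expectation $\mathrm{id}\otimes\tau_\lambda$. Here $\xi\in L^2(M)$ is identified with $\xi\otimes d^{1/2}$. The matrix units therefore satisfy
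$$\sqrt{p_j}\;e_{jk}\,\xi=\sqrt{p_k}\;\xi\,e_{jk}\qquad(\xi\in L^2(M)).\tag{M}$$

## 3. Proof of the theorem

### Item (1)

**Lemma 1.** *If $M$ is e.c. in $N$, then $\operatorname{Sp}\Delta_{\rho\circ E}=\operatorname{Sp}\Delta_\rho$ for every faithful normal state $\rho$ on $M$.*

*Proof.* A number $\lambda\ge0$ lies outside $\operatorname{Sp}\Delta_\rho$ exactly when, for some $\delta>0$,
$$\|\sqrt\lambda\,x\xi_\rho-\xi_\rho x\|\ge\delta\|x\xi_\rho\|\qquad\text{for all }x\in M.$$
By (T), this inequality holds on $M$ if and only if it holds on $N$. ∎

For $N=M^{\mathcal U}$ this equality is due to Ando and Haagerup [AH]. A version for periodic states appears in the proof of [GH, Proposition 4.6].

Now let $M$ be e.c. A central element $z\in M$ is central in every $M^{\mathcal U}$, hence in the flip extension. So $z\otimes1=1\otimes z$, and $z$ is a scalar. Thus $M$ is a factor.

In the matrix extension, (M) gives $\xi_\rho e_{12}=\sqrt\lambda\,e_{12}\xi_\rho\ne0$. By Lemma 1, $\lambda\in\operatorname{Sp}\Delta_\rho$ for every $\lambda>0$ and every faithful normal state $\rho$. Hence $S(M)=[0,\infty)$. ∎

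### Item (2)

Fix $\lambda>0$. A unital copy $F\subset M$ of $\mathbb M_2$, with matrix units $f_{jk}$, gives a decomposition $M=F\otimes(F'\cap M)$. Its slice map $\tau_\lambda\otimes\mathrm{id}$ is
$$T_F(x)=\sum_{j,k}p_k\,f_{jk}\,x\,f_{kj}.$$

**Lemma 2.** *Let $M$ be e.c., not necessarily with separable predual, and let $A\subset M$ be a unital matrix algebra. There are unital copies $F_i\subset A'\cap M$ of $\mathbb M_2$ such that, along an ultrafilter, $\|\omega\circ T_{F_i}-\omega\|\to0$ for all $\omega\in M_*$.*

*Proof.* By (1), $A'\cap M$ is a type III factor, so it contains unital $2\times2$ matrix units $g_{jk}$. In the matrix extension, the unitary $w=\sum g_{jk}\otimes e_{kj}$ commutes with $A$ and conjugates $g_{jk}$ to $e_{jk}$. Represent $w$ by unitaries $w_i\in A'\cap M$. The matrix units $f_{jk}=w_ig_{jk}w_i^*$ then represent $e_{jk}$; let $F_i$ be their span.

By (T) and (M), for each $\xi\in L^2(M)$ and uniformly for $\|x\|\le1$,
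$$\langle T_{F_i}(x)\xi,\xi\rangle=\sum_{j,k}p_k\langle xf_{kj}\xi,f_{kj}\xi\rangle=\sum_{j,k}p_j\langle x\xi f_{kj},\xi f_{kj}\rangle+o(1)=\langle x\xi,\xi\rangle+o(1).$$
Such vector functionals span $M_*$. ∎

The rest is the classical splitting argument of Araki [Ar] and Connes [Co]. Write $R_\infty=\bigotimes_{n\ge1}(\mathbb M_2,\tau_{\lambda_n})$, where $\lambda_n$ alternates between $1/2$ and $1/3$. Let $(\omega_m)$ be dense in $M_*$. By Lemma 2, choose successively commuting copies $F_n$ of $\mathbb M_2$ whose slice maps $T_n$, with parameter $\lambda_n$, satisfy
$$\|\omega_m\circ T_n-\omega_m\|\le2^{-n}\qquad(m\le n).$$

The $T_n$ are commuting contractions, so $\omega\circ T_{n+1}\cdots T_r$ converges in norm as $r\to\infty$, for every $\omega\in M_*$. These limits define normal unital positive maps $S_n:M\to M$ for $n\ge0$. We have $\|\omega_m\circ S_n-\omega_m\|\le2^{-n}$ for $m\le n$, so $S_n(x)\to x$ ultraweakly.

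Put $C=(\bigcup_nF_n)'\cap M$. The range of $S_n$ commutes with every $F_r$ with $r>n$, so it lies in $F_1\otimes\dots\otimes F_n\otimes C$. Hence $C$ and the $F_n$ generate $M$.

The normal state $\psi=\varphi\circ S_0$ satisfies
$$\psi(c\,x_1\cdots x_n)=\varphi(c)\,\tau_{\lambda_1}(x_1)\cdots\tau_{\lambda_n}(x_n)\qquad(c\in C,\ x_k\in F_k).$$
Its GNS representation therefore maps $M$ onto $C\otimes R_\infty$. This representation is injective because $M$ is a factor. Since $R_\infty\otimes R_\infty\cong R_\infty$ by rearranging tensor factors, (2) follows. ∎

### Item (3)

Write $M=Q\otimes P$, and let $u\in M^{\mathcal U}$ be the self-adjoint unitary of the flip extension. Since $uQu$ commutes with $Q$, (G) gives $uQu\subset P^{\mathcal U}$. So $uQu$ commutes with $Q^{\mathcal U}$. Equivalently, $Q$ commutes with $uQ^{\mathcal U}u$. A second use of (G) gives
$$uQ^{\mathcal U}u\subset P^{\mathcal U}.\tag{$*$}$$

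Suppose that $Q$ is not of type I. By (D), there are a faithful normal state $\rho$ on $Q$ and unitaries $a_n$ in its centralizer with $a_n\to0$ weakly. Fix a faithful normal state $\omega$ on $P$ and put $\xi=\xi_\rho\otimes\xi_\omega$, so that $a_n\xi=\xi a_n$. Let $e$ be the projection of $L^2(M)$ onto $\overline{P\xi}=\xi_\rho\otimes L^2(P)$. Then
$$\lim_n\|e\,x\,a_n\eta\|=0\qquad(x\in M,\ \eta\in L^2(M)).$$

This is a familiar estimate in the style of Popa; compare [GH, Appendix A]. It is immediate when $\eta=\xi y$ and $x,y$ are elementary tensors. It extends to all $x$ because $\|xa_n\xi y\|=\|x\xi a_ny\|\le\|x\xi\|\,\|y\|$. It then extends to all $\eta$ by density.

Represent $u$ by unitaries $u_i$. For each $i$, choose $n(i)$ with
$$\|e\,u_i\,a_{n(i)}\,u_i\,\xi\|\le\tfrac12 .$$
The family $(a_{n(i)})$ lies in the centralizer of $\rho$, so it defines an element of $Q^{\mathcal U}$. By $(*)$, the distance from the unit vector $u_ia_{n(i)}u_i\xi$ to $P\xi$ tends to $0$ along $\mathcal U$. This contradicts the choice of $n(i)$. ∎

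### Item (4)

Let $\theta\in\operatorname{Aut}(M)$. Take $N=M\rtimes_\theta\mathbb Z$, with its canonical expectation $E$ and implementing unitary $v$. Since $E\circ\operatorname{Ad}v=\theta\circ E$, in $L^2(N)$ we have
$$v\,\xi_\rho=\xi_{\rho\circ\theta^{-1}}\,v\qquad(\rho\in M_*^+).$$
Represent $v$ by unitaries $v_i\in M$. By (T), $v_i\xi_\rho v_i^*\to\xi_{\rho\circ\theta^{-1}}$ in norm. Hence $\|\rho\circ\operatorname{Ad}v_i^*-\rho\circ\theta^{-1}\|\to0$ for every $\rho\in M_*^+$. That is, $\operatorname{Ad}v_i\to\theta$. ∎

### Item (5)

Let $N=M*_B(B\otimes\mathbb C^2)$ be the amalgamated free product, where $\mathbb C^2$ has the uniform state (see [Ue] or [HU, Section 2]). It is an extension of $M$. It carries a faithful normal expectation $E_B:N\to B$ that vanishes on alternating products of centered elements of the two algebras.

The self-adjoint unitary $s=1\otimes(1,-1)$ is centered and commutes with $B$. Thus
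$$s\in B'\cap M^{\mathcal U}=(B'\cap M)^{\mathcal U}.$$
If $x\in(B'\cap M)'\cap M$, then $x$ commutes with $s$, and so does $y=x-E_B(x)$. By freeness,
$$E_B(y^*y)=E_B(y^*sys)=0.$$
So $y=0$ and $x\in B$. The reverse inclusion is trivial. ∎

This completes the proof of the theorem.

## 4. Complements

### Relative existential closedness

Lemma 1 also gives Theorem 3.5 and Corollary 3.7 of [GH], which form the technical core of the original proof.

**Corollary 3.** *Let $M$ be e.c. in a factor $N$. Then $M$ is a factor and $S(N)\subset S(M)$. If $N$ is of type $\mathrm{III}_1$, so is $M$. If $M$ is of type $\mathrm{III}_0$, so is $N$.*

*Proof.* The center of $M$ is central in $M^{\mathcal U}$, hence in $N$. Lemma 1 gives $S(N)\subset S(M)$, and the III₁ statement follows.

If $M$ is of type III₀, then $N$ is of type III, since the range of a normal conditional expectation on a semifinite algebra is semifinite [To]. Also $S(N)\subset\{0,1\}$, so $N$ is of type III₀. ∎

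### The tracial case

The proof of (3) uses only the flip extension, which is a II₁ factor when $M$ is one. It therefore shows that *no existentially closed II₁ factor has a diffuse full tensor factor*. This extends the result of [CDI] mentioned above to all e.c. II₁ factors.

### Separability is necessary in item (2)

**Proposition 4.** *There is an e.c. W\*-probability space $(M,\varphi)$ with $M\not\cong M\otimes R_\infty$.*

*Proof.* W\*-probability spaces form an axiomatizable class closed under inductive limits, and our definition of e.c. agrees with the model-theoretic one (see [Da] and [GH, §2.4 and Remarks 3.2]). In such a class, every structure has an e.c. extension, and the limit of a chain of e.c. structures is e.c. (see [Us], [FGHS]).

So there is a chain $(M_\alpha,\varphi_\alpha)_{\alpha<\omega_1}$ of e.c. spaces in which $M_{\alpha+1}$ extends the flip extension of $M_\alpha$. Its limit $(M,\varphi)$ is e.c.

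Write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$. Each $x\in M$ is a $\|\cdot\|_\varphi$-limit of a sequence in $\bigcup_\alpha M_\alpha$. That sequence lies in a single $M_\alpha$, so the $\varphi$-preserving expectation onto $M_\alpha$ fixes $x$. Consequently every countable subset of $M$ lies in some $M_\alpha$.

Suppose that $M=C\otimes R_\infty$, with $R_\infty$ written as in the proof of (2). Let $\psi$ be the product of a faithful normal state on $C$ and the states $\tau_{\lambda_n}$. Let $s_n=\operatorname{diag}(1,-1)$ in the $n$-th matrix factor.

Each $s_n$ is in the centralizer of $\psi$, so $\|[s_n,x]\|_\psi\le2\|x\|_\psi$. By density of finite tensors, $[s_n,x]\to0$ strongly for every $x\in M$. Also, for every scalar $c$,
$$\|s_n-c\|_\psi^2\ge1-\psi(s_n)^2\ge\tfrac34 .$$

Choose $M_\alpha$ containing all the $s_n$, and let $u\in M_{\alpha+1}$ be its flip unitary. Then
$$2\,\|s_n-\varphi(s_n)\|_\varphi^2=\|s_n\otimes1-1\otimes s_n\|^2_{\varphi_\alpha\otimes\varphi_\alpha}=\|[s_n,u]\,u\|_\varphi^2\longrightarrow0 .$$
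Thus $s_n-\varphi(s_n)\to0$ strongly, contradicting the previous inequality. ∎
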